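# Exact interconversion and unambiguous distinguishability of standard and minimal oracle operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Standard and minimal oracle operators are known to satisfy the same criterion for unambiguous distinguishability. We determine how far this equivalence extends when a substantial success probability is required. For any known set of $K$ permutations of $M$ points, we show that either operator can be simulated exactly with at most $2+4\log_2K$ forward calls to the other. This cost is independent of $M$, and its logarithmic order is optimal in both directions. Consequently, if $T$ calls of one kind identify the permutation unambiguously, then $10T^2\log_2M$ calls of the other kind do so with the same success probability. We then prove that the exponent 2 is optimal, again in both directions. There are sets of permutations of $T^{O(1)}$ points that can be identified with $O(T)$ calls of either prescribed kind, but require $\Omega(T^2/\log T)$ calls of the other.

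## I. Introduction

In an oracle identification problem, a black box computes an unknown member of a known set of functions, and we must find out which one. If the functions are permutations of $\mathbb Z_M$, the box has two natural quantum descriptions [1]. These are the standard and minimal oracle operators,

$$
U_f|x,y\rangle=|x,\,y+f(x)\bmod M\rangle,\qquad Q_f|x\rangle=|f(x)\rangle. \tag{1.1}
$$

The minimal oracle is also called the in-place or erasing oracle.

Chefles, Kitagawa, Takeoka, Sasaki and Twamley [2] proved that one condition governs unambiguous discrimination with a single call of either kind: the matrix counting the agreements between pairs of functions must be non-singular. Chiribella, D'Ariano and Roetteler [3] later showed that whenever unambiguous discrimination is possible with $C$ calls, it is possible with $C$ parallel calls. Together, these works imply that both oracles need the same number of calls to reach a *non-zero* success probability. That probability may be very small, and the authors of [2] singled out the question of whether one kind of oracle always achieves a higher one.

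For other tasks, the two oracles are far apart. On unrestricted permutations, approximately simulating either with the other takes $\Theta(\sqrt M)$ calls, by results of Kashefi et al. [1] and of Holman, Ramachandran and Yirka [4]. Aaronson [5] found a decision problem with an exponential advantage for minimal oracles. Elbassioni, Gajjala and Ray [6], following a suggestion in [7], recently found one with an exponential advantage for standard oracles.

For identification, one could compare the oracles by way of classical queries, which both can answer. For Boolean functions, however, classical simulation has a cubic cost [8], and Arunachalam, Gilani and Mande [9] have shown that this cost is unavoidable. In this article we compare the oracles directly and find that the correct exponent is 2.

Section II fixes the model. Section III gives the exact simulations and proves that their cost has the optimal order. Section IV derives the quadratic relation for identification and constructs sets that attain it up to logarithmic factors. Section V discusses the remaining questions. The longest part of the lower bound is in the Appendix.

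## II. Unambiguous discrimination with sequential calls

Let $\sigma$ be a set of $K\ge2$ permutations of $\mathbb Z_M$. Logarithms are to base 2, and all implied constants are absolute.

A *strategy* starts with a fixed pure state, alternates oracle calls with unitary operators, and ends with a measurement. Ancillas are unrestricted. Everything except the calls may depend on $\sigma$, but not on the unknown $f\in\sigma$. The operator $Q_f^\dagger$ is not supplied. The operator $U_f^\dagger$ costs one standard call, since it is $U_f$ conjugated by $y\mapsto-y$.

**Definition 1.** *Let $P_U(\sigma,C)$ be the largest $p$ such that a strategy with $C$ standard calls never misidentifies $f$, and identifies each $f\in\sigma$ with probability at least $p$. Let $C_U(\sigma)$ be the least $C$ with $P_U(\sigma,C)\ge1/2$. Define $P_Q$ and $C_Q$ in the same way for minimal calls.*

We use two familiar facts. Unambiguously distinguishable pure states are linearly independent [10]. Also, two states $\psi,\psi'$ cannot both be identified unambiguously with probability above $1-|\langle\psi|\psi'\rangle|$ [11].

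An *exact simulation on $\sigma$* is a unitary circuit, of the form used in a strategy, that implements the required operator for every $f\in\sigma$ and every input state, and returns its ancillas to their initial state.

## III. Interconvertibility of standard and minimal oracle operators

### A. Forward and backward queries

Call a pair $(x,f(x))$ an *arrow* of $f$. A classical *forward query* specifies $x$ and reveals the arrow starting there. A *backward query* specifies $y$ and reveals the arrow ending there. We begin with a version of the halving method of learning theory [12].

**Lemma 2.** *Let $S$ be a non-empty set of permutations and let $v\in\mathbb Z_M$. There is a point $x$ such that, for each $y\ne v$, at most half of the members of $S$ send $x$ to $y$.*

**Proof:** Otherwise every $x$ has a value $h(x)\ne v$ taken by more than half of $S$. Any two such majorities share a permutation, so $h$ is injective. An injection of $\mathbb Z_M$ into itself cannot omit $v$. $\Box$

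Suppose that $f\in S$. We can *search* for the arrow ending at $v$ by repeatedly making the forward query supplied by Lemma 2, with ties broken in a fixed way. If the answer is $v$, we have a *hit* and stop. Otherwise we have a *miss*, and delete from $S$ the permutations inconsistent with the answer. Each miss at least halves $S$. Applying the lemma to the inverse permutations gives a corresponding search, by backward queries, for the arrow starting at a given point.

The misses reveal unwanted arrows, which a quantum simulation must later erase. The next lemma makes this possible.

**Lemma 3.** *Put $n=1+2\lfloor\log K\rfloor$ and fix $x\in\mathbb Z_M$. There are two deterministic procedures, one using at most $n$ forward queries and the other at most $n$ backward queries, that reveal the same set of arrows for each $f\in\sigma$. The forward procedure begins by querying $x$.*

**Proof:** We first define a list of arrows, each marked forward or backward. Repetitions are allowed. The first entry is $(x,f(x))$, marked forward. Start with $S_\to=S_\leftarrow=\sigma$ and process the entries in order, as follows.

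- For a forward entry $(u,v)$, search for the arrow starting at $u$ by backward queries, using and updating $S_\leftarrow$. Append each miss to the list, marked backward.
- For a backward entry $(u,v)$, search for the arrow ending at $v$ by forward queries, using and updating $S_\to$. Append each miss to the list, marked forward.

The two candidate sets are never reset, and both always contain $f$. There are therefore at most $\lfloor\log K\rfloor$ misses in each direction, so the list has at most $n$ entries.

Define the *handle* of a forward entry to be its starting point, and that of a backward entry to be its endpoint. We claim that the first $j-1$ entries determine whether a $j$th entry exists and, if so, its mark and handle.

To see this, replay the processing of those entries. Each query is determined by the entry being processed and by the earlier misses. Whether it is a hit can be read from that entry, and the answers to the first $j-2$ misses are already on the list. The replay either finishes without a further miss, or reaches the query that creates entry $j$. That query point is the handle of the entry.

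The forward procedure now queries $x$ and works through the list. Inductively, it knows the first $j-1$ entries. If entry $j>1$ is marked forward, the procedure has already obtained it as a miss in one of its own searches. If the entry is marked backward, the procedure knows its handle. It also knows $S_\to$, which only its own searches change. It can therefore perform the prescribed search, whose hit reveals entry $j$.

The backward procedure is the same with the directions exchanged, except that it begins by searching from the known handle $x$ of the first entry. Each procedure makes exactly one query per entry, and reveals precisely the arrows on the list. $\Box$

### B. Exact simulation

We combine Lemma 3 with Bennett's method [13] of erasing data by reversing a second computation of it.

**Theorem 4.** *On any set of $K$ permutations, $U_f$ has an exact simulation with $2+4\lfloor\log K\rfloor$ calls to $Q_f$, and $Q_f$ has an exact simulation with $3+2\lfloor\log K\rfloor$ calls to $U_f$.*

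**Proof:** Pad each procedure in Lemma 3 to exactly $n$ queries by repeating its first query. Let $\mathbf a(f,x)$ and $\mathbf b(f,x)$ be the strings of answers to the forward and backward procedures.

For $f,g\in\sigma$, determinism implies that $\mathbf a(g,x)=\mathbf a(f,x)$ if and only if $g$ contains all the arrows revealed for $f$. The same holds for $\mathbf b$. For each $x$, the correspondence $\mathbf a(f,x)\mapsto\mathbf b(f,x)$ is thus well defined and injective. Extending it to a permutation of $\mathbb Z_M^n$ gives a unitary operator $J$, independent of $f$, with

$$
J|x,\mathbf a(f,x)\rangle=|x,\mathbf b(f,x)\rangle. \tag{3.1}
$$

Let $A_f$ be the following circuit. For $j=1,\dots,n$, it adds the $j$th forward query point to ancilla $j$, controlled on $x$ and the preceding ancillas, and then applies $Q_f$ to ancilla $j$. On inconsistent answer strings the query point is arbitrary. Define $B_f$ similarly from the backward procedure and $Q_f^\dagger$. Then

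$$
A_f|x,\mathbf 0\rangle=|x,\mathbf a(f,x)\rangle,\qquad
B_f|x,\mathbf 0\rangle=|x,\mathbf b(f,x)\rangle. \tag{3.2}
$$

The circuit $B_f^\dagger$ uses only forward calls to $Q_f$. To implement $U_f$, apply $A_f$, add the first answer $f(x)$ to the target register, and apply $B_f^\dagger J$. This takes $2n$ calls and restores the ancillas.

Conversely, one standard call gives $|x,f(x)\rangle$. The search following Lemma 2 recovers $x$ from the second register with at most $1+\lfloor\log K\rfloor$ queries. Run it reversibly, subtract its result from the first register, undo the search, and swap the two registers. $\Box$

These simulations are exact, and they use fewer calls than the general approximate simulations of [1, 4] whenever $\log K=o(\sqrt M)$.

### C. Optimality of the logarithmic cost

**Theorem 5.** *For every $K$, and for either direction of simulation, there is a set of $K$ permutations on which exact simulation requires $\Omega(\log K)$ calls.*

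**Proof:** Take $M=K$. For $0\le j<K$, let $g_j$ send $x$ to $x+1$ when $x<j$, send $j$ to $0$, and fix all $x>j$. We first show that producing mutually orthogonal states $\psi_j$ requires $\Omega(\log K)$ calls to $g_j$, of either kind.

We use the ordered-search weights of Høyer, Neerbek and Shi [14]:

$$
\Sigma=\sum_{j\ne k}\frac{\langle\psi_j|\psi_k\rangle}{|j-k|}. \tag{3.3}
$$

This real quantity starts at $\Omega(K\log K)$ and ends at zero. Before a call, write $\psi_j=\sum_x|x\rangle\psi_{j,x}$, where $x$ is the oracle input. For $j<k$, a minimal call subtracts from $\langle\psi_j|\psi_k\rangle$ the amount

$$
\sum_{j\le x\le k}\langle\psi_{j,x}|\psi_{k,x}\rangle
-\sum_{j<x\le k}\langle\psi_{j,x}|\psi_{k,x-1}\rangle
-\langle\psi_{j,j}|\psi_{k,k}\rangle. \tag{3.4}
$$

Put $w_x^2=\sum_j\|\psi_{j,x}\|^2$, so that $\sum_xw_x^2=K$. For $j=x-r$ and $k=x+s$, the weight is at most $2/(r+s+1)$. The Hilbert matrix $(1/(r+s+1))_{r,s\ge0}$ has norm $\pi$. After weighting and summing over $j<k$, the first two terms of (3.4) are therefore bounded in modulus by $2\pi\sum_xw_x^2$ and $2\pi\sum_xw_xw_{x-1}$. Both are $O(K)$.

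For the third term, the weight matrix is Toeplitz with symbol

$$
2\sum_{r\ge1}\frac{\cos r\theta}{r}=-2\ln|2\sin(\theta/2)|\ge-2\ln2.
$$

Its eigenvalues are at least $-2\ln2$, so this term lowers $\Sigma$ by at most $2K\ln2$.

A standard call changes $\langle\psi_j|\psi_k\rangle$ by at most $2\sum_{j\le x\le k}\|\psi_{j,x}\|\|\psi_{k,x}\|$, which is bounded like the first term. Each call of either kind thus lowers $\Sigma$ by $O(K)$, as required.

Now reverse a simulation of $Q_{g_j}$ by standard calls. It sends $|0\rangle$ to $|j\rangle$, so it needs $\Omega(\log K)$ calls. For the other direction, take $f=g_j^{-1}$. Reversing a simulation of $U_f$ by $Q_f$ gives a circuit that sends $|0,0\rangle$ to $|0,-j\rangle$ using calls to $Q_f^\dagger=Q_{g_j}$. The same bound applies. $\Box$

## IV. Comparison of unambiguous query complexities

### A. The general relation and its optimality

**Corollary 6.** *For every $\sigma$ and $C\ge1$,*

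$$
P_Q\big(\sigma,(2+4\lfloor\log K\rfloor)C\big)\ge P_U(\sigma,C),
\qquad
P_Q\big(\sigma,\lfloor10C^2\log M\rfloor\big)\ge P_U(\sigma,C). \tag{4.1}
$$

*Both inequalities also hold with $U$ and $Q$ exchanged. In particular, $C_Q\le10C_U^2\log M$ and $C_U\le10C_Q^2\log M$.*

**Proof:** The first inequality follows by simulating each call. For the second, either oracle is linear in the $M^2$ numbers $\delta_{f(x),y}$. The states after $C$ calls consequently span at most $M^{2C}$ dimensions. If the success probability is non-zero, linear independence gives $\log K\le2C\log M$. $\Box$

The exponential separations for decision problems therefore have no counterpart for identification. One might still expect that the cost of learning about $f$ could be shared among successive simulated calls, giving a nearly linear relation. The next theorem rules this out.

**Theorem 7.** *Choose either kind of oracle to be the favoured one. Let $1\le T\le L$ be integers, with $L$ sufficiently large, and put*

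$$
\nu=\min\{L,\ (L/T)\log L\}.
$$

*There is a set of $K$ permutations of $\mathbb Z_M$ with*

$$
\log K=O(\nu\log L),\qquad \log M=O\big((1+\nu/T)\log L\big), \tag{4.2}
$$

*for which $O(T)$ favoured calls give unambiguous success probability at least $1/2$, whereas $L$ calls of the other kind give only $O(1/L)$.*

Taking $L=\lfloor T^2/\log T\rfloor$ gives $M=T^{O(1)}$ and a separation of

$$
O(T)\quad\text{versus}\quad\Omega(T^2/\log T). \tag{4.3}
$$

Thus the exponent in Corollary 6 is optimal in both directions. Taking $T=1$ gives $O(1)$ versus $\Omega(\log K/\log\log K)$. For every choice of parameters we have $L=\Omega(T\log K/\log^2L)$, compared with the upper bound $O(T\log K)$.

We first explain the design. The favoured oracle can carry a superposition through $T+1$ obstacles at constant cost each, and then read a message identifying $f$. The other oracle must follow a long cycle to cross each obstacle coherently. Observing a cycle reveals information, but destroys the superposition. The cycle lengths grow geometrically, so that this information is always small compared with the cost of reaching it.

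Several ingredients come from earlier work. The superposition is related to the hidden subspace states of quantum money [15], with a random serial number as in quantum lightning [16]. Random garbage was used to obstruct minimal oracles in [6, 7]. The message is a cheat sheet [17], a device combined with limited independence for learning problems in [9]. We obtain limited independence from Carathéodory's theorem, in the spirit of [18].

### B. Construction of the permutations

Rounding $T$ down affects only constants, so assume that it is a power of two. Let $q$ be the least power of two that is at least $L^6$, and set

$$
Z=\mathbb F_q^2,\qquad N=\Big(\frac q{16T}\Big)^2,\qquad m=T+1,\qquad \rho=L^{1/T}-1.
$$

Let $\mathcal A\subset Z$ contain one non-zero vector from each of the $q+1$ lines through the origin. Define

$$
c_0=0,\qquad \ell_i=1+\lfloor\rho c_{i-1}\rfloor,\qquad c_i=c_{i-1}+\ell_i. \tag{4.4}
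$$

We have $c_1=1$ and $(1+\rho)c_{i-1}<c_i\le(1+\rho)c_{i-1}+1$, so $L<c_m\le mL$.

The random data $\omega$ consist of $N$ *chains*. The chains $\kappa=1,\dots,N$ have distinct non-zero labels in $Z$. Each chain contains matrices $X_0,\dots,X_m\in\mathbb F_q^{2\times2}$. For each $1\le i\le m$ and $a\in\mathcal A$, it also contains vectors $y_1,\dots,y_{\ell_i}\in Z$. All these objects are independent and uniform, and we suppress indices where possible.

A *strand* is a triple $(\kappa,i,a)$ with $0\le i\le m+1$. An *inner* strand has $1\le i\le m$, and its *passwords* are

$$
u=X_{i-1}^{\mathsf T}a,\qquad v=X_ia,\qquad y_1,\dots,y_{\ell_i}. \tag{4.5}
$$

An *entry* strand has $i=0$ and only the password $v$. An *exit* strand has $i=m+1$ and only the password $u$. The passwords of any one strand are independent and uniform.

Given a message $\mu=(\mu_1,\dots,\mu_T)$ with $\mu_h\in\mathbb F_2^\lambda$, define $f_{\omega,\mu}$ on the disjoint union of the following blocks. All points not mentioned are fixed.

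1. *The entry block* has points $(a,z,w)\in\mathcal A\times Z\times Z$. If some chain has $X_0a=z$, add to $w$ the label of the first such chain.

2. *A cycle block* for each inner strand has points $(j,z,w)$, where $0\le j\le\ell=\ell_i$ and $z,w\in Z$. It acts by
$$
(0,u,w)\mapsto(1,y_1,w+v),\qquad (\ell,y_\ell,w)\mapsto(0,u,w),
$$
and by $(j,y_j,w)\mapsto(j+1,y_{j+1},w)$ for $1\le j<\ell$.

3. *An eraser block* for each inner strand has points $(z,w)\in Z\times Z$. It sends $(v,w)$ to $(v,w+u)$ if the standard oracle is favoured, and to $(v,w+y_1)$ if the minimal oracle is favoured.

4. *An exit block* for each exit strand has points $(z,h,w)\in Z\times\{1,\dots,T\}\times\mathbb F_2^\lambda$. It sends $(u,h,w)$ to $(u,h,w+\mu_h)$.

Each block is permuted. We identify the domain with $\mathbb Z_M$ in any fixed way, where $\log M=O(\log L+\lambda)$.

### C. Identification with the favoured oracle

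Call $\omega$ *good* if, for at least $15/16$ of the pairs $(\kappa,a)$, no earlier chain has the same value of $X_0a$ as chain $\kappa$. A given pair fails this condition with probability at most $N/q^2\le1/256$. By Markov's inequality, $\omega$ is good with probability at least $15/16$.

**Lemma 8.** *There is a strategy with $O(T)$ favoured calls that always outputs either $\mu$ or zero. For every good $\omega$, it outputs $\mu$ with probability at least $1/2$.*

**Proof:** Mark $(a,z)$ if some chain has $X_0a=z$. Two calls of either kind compute and uncompute the chain label, and so implement a phase flip on marked pairs. For good $\omega$, the marked fraction $\sin^2\theta$ lies between $\frac{15}{16}(16T)^{-2}$ and $(16T)^{-2}$.

After $T$ Grover iterations, the marked component has probability $\sin^2((2T+1)\theta)=\Omega(1)$ and is uniform [19]. Compute the label and measure whether it is non-zero, outputting zero if it is not. On success, the state has squared overlap at least $15/16$ with the normalisation of

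$$
\sum_{\kappa,a}|\kappa,a,X_0a\rangle. \tag{4.6}
$$

We now follow this ideal state through a unitary circuit.

Let $\chi(t)=(-1)^{\operatorname{Tr}t}$, where the trace is from $\mathbb F_q$ to $\mathbb F_2$. The Fourier transform $\mathcal F|z\rangle=q^{-1}\sum_\eta\chi(\eta\cdot z)|\eta\rangle$ is its own inverse. Every rank-one matrix has unique expressions

$$
\eta a^{\mathsf T}=a'\xi^{\mathsf T},\qquad a,a'\in\mathcal A.
$$

Let $R$ be the permutation of $\mathcal A\times Z$ that sends $(a,\eta)$ to $(a',\xi)$ for $\eta\ne0$ and fixes each $(a,0)$. Since $\eta\cdot Xa=\xi\cdot X^{\mathsf T}a'$, we obtain, for every $X$,

$$
\mathcal FR\mathcal F\sum_a|a,Xa\rangle=\sum_a|a,X^{\mathsf T}a\rangle, \tag{4.7}
$$

where $\mathcal F$ acts on the second register. This step uses no calls.

The favoured oracle can also replace $u$ by $v$ coherently on an inner strand. With minimal calls, the cycle block takes $(0,u,0)$ to $(1,y_1,v)$, and the eraser takes $(v,y_1)$ to $(v,0)$. With standard calls, query $(0,u,0)$, copy $v$, and undo the query. Then query the eraser at $(v,0)$, use the answer to cancel $u$, and undo that query.

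Alternating these steps with (4.7) takes (4.6) to $\sum_{\kappa,a}|\kappa,a,X_m^{\mathsf T}a\rangle$ in at most $4m$ calls. Measuring the actual state therefore gives a correct exit password with probability at least $15/16$. A further $T$ classical queries read $\mu$ if the password is correct, and zero otherwise. A constant number of repetitions completes the proof. $\Box$

### D. Limitations of the other oracle

Write $O_\omega$ for the oracle operator of $f_{\omega,0}$ of the kind that is not favoured. For a vector-valued function $F$ of $\omega$, put $\|F\|^2=\mathbb E_\omega\|F(\omega)\|^2$. Let $\Pi_{\rm ex}$ project the oracle input onto the exit points that carry the correct password. This projector depends on $\omega$.

**Theorem 9.** *There is a space $V$, spanned by real functions of $\omega$, containing the constants and independent of $\lambda$, with the following properties.*

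*(i) $\log\dim V=O(\nu\log L)$.*

*(ii) For any strategy calling $O_\omega$ and any $t\le L$, the state $\psi_t$ after $t$ calls is within $\delta=O(L^{-3/2})$ of a function with components in $V$.*

*(iii) If $F$ has components in $V$, then $\|\Pi_{\rm ex}F\|\le q^{-1/2}\|F\|$.*

The proof is in the Appendix. Because $V$ does not depend on the strategy, we can use it to select one small set of instances that is hard for every strategy.

**Proof of Theorem 7:** Consider the constant function, the indicators of $f_{\omega,0}(x)=y$ for points outside the exit blocks, and the indicators that an exit password has a specified value. There are $L^{O(1)}$ such functions. Let $V^+$ be the span of their products with members of $V$. Its dimension $D$ satisfies $\log D=O(\nu\log L)$.

Choose a real basis of $V^+$. By Carathéodory's theorem, there is a distribution $\mathcal D$ on at most $D^2+2$ values of $\omega$ that preserves the expectation of every product of two basis functions, and also the probability that $\omega$ is good. In particular, it preserves the norm of every function with components in $V^+$.

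Assign two non-zero messages to each good $\omega$ in the support of $\mathcal D$, never using a message twice. This is possible with $\lambda=O(1+\nu\log L/T)$. Let $\sigma$ consist of the resulting permutations $f_{\omega,\mu}$. They satisfy (4.2). The message determines the permutation, so Lemma 8 gives the required unambiguous strategy.

Now take any strategy with $L$ calls of the other kind, and run it on $O_\omega$. Write $\psi_{t+1}=G_tO_\omega\psi_t$, where $G_t$ is independent of $\omega$. Let $\phi_t$ be the componentwise orthogonal projection of $\psi_t$ onto $V$, taken under the original uniform distribution. Then $\phi_0=\psi_0$, and

$$
r_t=\phi_{t+1}-G_tO_\omega\phi_t
$$

has norm at most $2\delta$. Both $r_t$ and $\Pi_{\rm ex}\phi_t$ have components in $V^+$, so their norms are the same under $\mathcal D$.

The oracle for $f_{\omega,\mu}$ differs from $O_\omega$ only on the range of $\Pi_{\rm ex}$. Telescoping, as in the hybrid argument [20], shows that for every $\mu$ the true final state is within

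$$
\varepsilon(\omega)=\sum_{t<L}\big(\|r_t(\omega)\|+2\|\Pi_{\rm ex}\phi_t(\omega)\|\big) \tag{4.8}
$$

of $\phi_L(\omega)$. Moreover,

$$
\mathbb E_{\mathcal D}\,\varepsilon\le L(2\delta+2q^{-1/2})=O(L^{-1/2}).
$$

Good points have probability at least $15/16$, so some good $\omega$ in the support has $\varepsilon(\omega)=O(L^{-1/2})$. The two corresponding members of $\sigma$ give final states at distance at most $2\varepsilon(\omega)$. One of them is therefore identified with probability at most $2\varepsilon(\omega)^2=O(1/L)$. $\Box$

Since these two final states are close, the lower bound also applies to bounded-error identification.

## V. Discussion

The common distinguishability criterion of [2] has a quantitative counterpart. On any set of $K$ permutations, the two oracles simulate each other exactly with $O(\log K)$ calls, and this order cannot be reduced. Their identification complexities are at most quadratically apart, up to a factor of $\log M$. Neither oracle is uniformly better, since each can have a nearly quadratic advantage even on a domain of polynomial size.

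Three questions remain. First, when $M=T^{O(1)}$, the largest possible complexity for the slower oracle lies between $\Omega(T^2/\log T)$ and $O(T^2\log T)$, and we have not determined the logarithmic factor. Second, our simulations and separations use sequential calls, so they do not determine the largest gap between the optimal success probabilities for a single call or for parallel calls. Third, we have counted only oracle calls. It would be useful to know for which sets the query rules of Lemma 3 and the operator $J$ have efficient circuits.

## Appendix: Proof of Theorem 9

We expand functions of $\omega$ in additive characters, as in Zhandry's recording method [21]. These characters take the values $\pm1$. We write their group additively, and denote by $\gamma_\kappa$ the part of a character $\gamma$ that belongs to chain $\kappa$. The *size* $|\gamma|$ is the number of non-zero parts.

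### 1. The cost of a character

For a strand $s$, let $H_s$ be the group of characters that depend only on its passwords. On an inner strand $(\kappa,i,a)$, these are

$$
\chi\Big(\xi\cdot u+\eta\cdot v+\sum_j\zeta_j\cdot y_j\Big). \tag{A.1}
$$

A character of the matrix $X_i$ is indexed by a coefficient matrix $Y_i$. In (A.1), we have $Y_{i-1}=a\xi^{\mathsf T}$ and $Y_i=\eta a^{\mathsf T}$.

Call a non-zero character (A.1) *unfinished* if

- $\xi\ne0$, when $O_\omega$ is a standard oracle;
- $\zeta\ne0$ or $\eta=0$, when $O_\omega$ is a minimal oracle.

An unfinished character has *cost* $c_{i-1}+\max\{j:\zeta_j\ne0\}$, where an empty maximum is zero. Every other non-zero character (A.1) has cost $c_i$. The zero character has cost zero, and a chain character belonging to no $H_s$ has infinite cost.

These rules are consistent. A non-zero character can belong to two strand groups only if it consists of a single rank-one matrix $Y_i$, and then every applicable rule gives cost $c_i$. In particular, entry characters have cost zero, and non-zero exit characters have cost $c_m>L$. The cost of a full character $\gamma$ is the sum of the costs of its parts.

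**Lemma 10.** *Let $e$ be the indicator that one password of a strand $s$ in chain $\kappa$ has a specified value. If $F$ is spanned by characters of finite cost with $\gamma_\kappa\notin H_s$, then $\|eF\|\le q^{-1/2}\|F\|$.*

**Proof:** The characters of this password form a group of order $q^2$. On each coset, multiplication by $e$ is the projector onto a vector whose entries have modulus $1/q$. It suffices to show that a coset disjoint from $H_s$ has at most $q$ members of finite cost.

For a password $y_j$, a member with $\zeta_j\ne0$ belongs to no other strand group. There is therefore at most one member of finite cost.

For $v=X_ia$, the coset varies $Y_i$ by matrices $\eta a^{\mathsf T}$. If $Y_i$ is not itself of this form, then $\det(Y_i+\eta a^{\mathsf T})$ is a non-constant affine function of $\eta$. It vanishes for only $q$ values, and finite cost requires it to vanish.

Otherwise, the members have $Y_i=\eta a^{\mathsf T}$ and a common remainder $\gamma'\notin H_s$ that does not involve $X_i$. A member of finite cost with $\eta\ne0$ cannot belong to a strand $(\kappa,i,a')$, since this would force $a'=a$. It must belong to a strand $(\kappa,i+1,a')$, with $\eta$ parallel to $a'$. The non-zero remainder $\gamma'$ determines $a'$, so again at most $q$ values of $\eta$ occur.

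The case of $u$ follows by transposing the matrices and reversing their order. $\Box$

### 2. The effect of one call

Let $O$ denote pointwise multiplication by $O_\omega$, and let $O_{\rm id}$ be the oracle of the same kind for the identity permutation. On a cycle or eraser block, let $\Pi$ project onto the inputs that carry the correct password. For both kinds of oracle,

$$
O-O_{\rm id}=\Pi(O-O_{\rm id})\Pi,\qquad
\|(O-O_{\rm id})F\|\le2\|\Pi F\|. \tag{A.2}
$$

We also use two elementary facts about functions of independent passwords. If $F$ does not depend on a password, multiplying it by the indicator of one value of that password multiplies its norm by $1/q$. If $F$ is supported on one value of a password, averaging over that password multiplies its norm by $1/q$.

**Lemma 11.** *Let $F$ be spanned by characters of cost at most $t$ and size at most $k$, where $k\ge1$. Then $OF$ is within $4\sqrt{k/q}\,\|F\|$ of the span of the characters of cost at most $t+1$.*

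**Proof:** The operator $O$ is a direct sum over the blocks containing its input. Within a block, it preserves the cosets specified below. The cost projectors respect both decompositions, so we may treat each summand separately. On exit blocks, $O=O_{\rm id}$.

*Entry block.* Fix $(a,z)$, and let $e_\kappa$ indicate that chain $\kappa$ has $X_0a=z$. Work in one coset of $\prod_\kappa H_{(\kappa,0,a)}$ on which $F$ is non-zero. The set $\mathcal J$ of chains with $\gamma_\kappa\notin H_{(\kappa,0,a)}$ has at most $k$ elements. Let $O'$ be the entry operator obtained by ignoring these chains. Lemma 10 gives

$$
\|(O-O')F\|^2\le4\sum_{\kappa\in\mathcal J}\|e_\kappa F\|^2\le\frac{4k}{q}\|F\|^2.
$$

The operator $O'$ changes only the other parts $\gamma_\kappa$, and keeps them within entry groups, where the cost is zero.

*Blocks of an inner strand $s=(\kappa,i,a)$.* Work in one coset of $H_s$. If $\gamma_\kappa\notin H_s$, Lemma 10 and (A.2) suffice. Otherwise, factor out the fixed character of the other chains. Then $F$ is a function of the passwords of $s$, with some remaining cost allowance $t'$.

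If $t'<c_{i-1}$, then $F$ is constant and (A.2) gives error at most $2\|F\|/q$. If $t'+1\ge c_i$, every character of $H_s$ is allowed in the output. We may therefore assume that

$$
0\le r:=t'-c_{i-1}\le\ell_i-2.
$$

Now $F$ depends only on $u,v,y_1,\dots,y_r$, and all its non-zero characters are unfinished. We must approximate $OF$ by a function of the same form with $r+1$ in place of $r$.

*Standard calls.* Here the eraser returns $y_1$. Write $F=F_0+F_1$, where $F_0$ is constant and $\mathbb E_uF_1=0$. The term $F_0$ contributes error at most $2\|F_0\|/q$. For $F_1$, we may fix the input point, since $O$ preserves it. That point tests one password, and there are three cases.

- If it tests $y_j$ with $j>r$, (A.2) gives error at most $2\|F_1\|/q$.
- If it tests $v$, or $y_j$ with $j\le r$, the operator involves only $v,y_1,\dots,y_{r+1}$. It preserves the condition $\mathbb E_uF_1=0$, so there is no error.
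- If it tests $u$, then $(O-O_{\rm id})F_1$ involves only the allowed passwords and is supported on one value of $u$. Removing its $u$-average changes it by at most $2\|F_1\|/q$.

The total error is at most $4\|F\|/q$.

*Minimal calls.* Here the eraser returns $u$. The condition on the characters says that $\mathbb E_yF$ depends only on $u$, where $\mathbb E_y$ averages over all the $y_j$.

On the eraser block, $O$ involves no $y_j$ and commutes with $\mathbb E_y$. Since $\mathbb E_yF$ is independent of $v$, (A.2) shows that $\mathbb E_yOF$ is within $2\|F\|/q$ of $\mathbb E_yF$.

On the cycle block, let $\Pi_j$ be the part of $\Pi$ with first coordinate $j$, and put $\Pi'=\sum_{j\le r}\Pi_j$. Since $\|(\Pi-\Pi')F\|\le\|F\|/q$, the function $OF$ is within $2\|F\|/q$ of

$$
(F-\Pi_0F)-(\Pi'-\Pi_0)F+O\Pi'F. \tag{A.3}
$$

This expression involves only $u,v,y_1,\dots,y_{r+1}$. The $y$-average of its first term depends only on $u$. In each of the other two terms, the component at any point $(j,z,w)$ vanishes unless $j\ge1$ and $y_j=z$. Their $y$-averages thus have norm at most $\|F\|/q$ each. Removing these averages gives the required form, with total error at most $4\|F\|/q$. $\Box$

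### 3. The number of chains involved

We control the size with an exponential weight, as in the multiplicative adversary method [22]. Let $W$ multiply each character $\gamma$ by $2^{|\gamma|}$.

**Lemma 12.** $\|WOW^{-1}\|\le1+1/T$.

**Proof:** We have $W=\bigotimes_\kappa(2-E_\kappa)$, where $E_\kappa$ averages over chain $\kappa$. Denote conjugation by $W$ by a tilde. If $A$ involves only chain $\kappa$ and the strategy's registers, then $\|\tilde A-A\|\le\|[E_\kappa,A]\|$.

On a cycle or eraser block, $\|\Pi E_\kappa\|=1/q$. By (A.2), $\|[E_\kappa,O]\|\le4/q\le1/T$. The exit blocks do not depend on $\omega$.

On the entry block, fix $(a,z)$ and define $e_\kappa$ as before. The rule selecting the first matching chain gives $O=B_1$, where

$$
B_\kappa=e_\kappa A_\kappa+(1-e_\kappa)B_{\kappa+1},\qquad B_{N+1}=O_{\rm id},
$$

and each $A_\kappa$ is a unitary operator independent of $\omega$.

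The idempotent $\tilde e_\kappa$ is within $\|[E_\kappa,e_\kappa]\|\le1/q$ of a Hermitian operator. Relative to its range and the orthogonal complement, we can therefore write

$$
\tilde e_\kappa=\begin{pmatrix}1&S\\0&0\end{pmatrix},\qquad
\tilde B_\kappa=\begin{pmatrix}A_\kappa&S\otimes(A_\kappa-\tilde B_{\kappa+1})\\0&\tilde B_{\kappa+1}\end{pmatrix}, \tag{A.4}
$$

with $\|S\|=\|\tilde e_\kappa-\tilde e_\kappa^\dagger\|\le2/q$. Here we have used the fact that $\tilde B_{\kappa+1}$ does not act on chain $\kappa$.

Suppose that $\|\tilde B_{\kappa+1}\|^2\le\beta$, where $1+1/T\le\beta\le4$. A vector whose two components have norms $x$ and $y$ is mapped by $\tilde B_\kappa$ to one of squared norm at most

$$
(x+6y/q)^2+\beta y^2\le(1+1/T)x^2+\big(\beta+36(1+T)/q^2\big)y^2.
$$

Hence $\|\tilde B_\kappa\|^2\le\beta+72T/q^2$. Starting from $\beta=1+1/T$, induction gives

$$
\|\tilde B_1\|^2\le1+\frac1T+\frac{72TN}{q^2}\le1+\frac2T.
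$$

The condition $\beta\le4$ holds throughout, and taking the square root proves the lemma. $\Box$

### 4. Completion of the proof

Put $k=\lceil2L/T+\log q\rceil$, so that $k=O(\nu)$. Let $V$ be the span of the characters of cost at most $L$ and size at most $k$.

*Property (i).* A non-zero chain character of finite cost $c$ is specified by an inner strand, by $\xi$ and $\eta$, and by a list $\zeta_1,\dots,\zeta_r$ with $r\le\min(c,\ell_i)$. Since $c\ge c_{i-1}$, (4.4) gives $r\le1+\min(1,\rho)c$. Also $\min(1,\rho)\le\nu/L$, because $2^x-1\le x$ on $[0,1]$.

A character in $V$ is thus described by at most $k$ strands and list lengths, and at most $3k+\nu$ elements of $Z$. Each item takes $O(\log L)$ bits, so $\log\dim V=O(\nu\log L)$.

*Property (ii).* By Lemma 12, $\|W\psi_t\|\le(1+1/T)^L\le2^{2L/T}$. The part of $\psi_t$ of size greater than $k$ therefore has norm at most $1/q$. Let $d_t$ be the distance of $\psi_t$ from the span of the characters of cost at most $t$. Then $d_0=0$, and Lemma 11 gives

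$$
d_{t+1}\le d_t+1/q+4\sqrt{k/q}.
$$

The distance from $V$ is at most $d_t+1/q=O(L\sqrt{k/q})$. This is $O(L^{-3/2})$, since $k=O(L)$ and $q\ge L^6$.

*Property (iii).* Fix an input in the exit block of a strand $s$, and a coset of $H_s$. If $\gamma_\kappa\notin H_s$, apply Lemma 10. Otherwise only $\gamma_\kappa=0$ can occur in $V$, because $c_m>L$, and the password test multiplies the norm by $1/q$. Different inputs and cosets remain orthogonal, so the bound follows. $\Box$
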